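\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fw}{\mathfrak w}
\newcommand{\bB}{\mathbf B}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bq}{\mathbf q}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
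\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The ballooning criterion and unstable MHD modes]{The ballooning criterion and the number of unstable modes of the linearized MHD operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Magnetohydrodynamics, ballooning criterion, G\aa rding inequality, eigenvalue enclosures}

\begin{abstract}
We prove that a toroidal plasma with nested flux surfaces and a conducting wall has only finitely many unstable modes if it satisfies the ballooning criterion strictly. Neither symmetry nor magnetic shear is assumed, and the plasma contains its magnetic axis. The result follows from a G\aa rding inequality for the energy functional, whose constant is given by the ballooning equations. When the rational surfaces have measure zero this constant is sharp, and a violation of the criterion produces infinitely many unstable modes. For a tokamak, the strict criterion implies that every sufficiently large toroidal mode number is stable. It also reduces stability to an inequality for a finite matrix, for which we establish convergent two-sided enclosures.
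\end{abstract}

\maketitle

\section{Introduction}

Let a plasma fill a solid torus $\Omega\subset\R^3$ with a perfectly conducting wall. A static equilibrium consists of a density $\rho>0$, a pressure $P>0$ and a divergence-free field $\bB$, tangent to the wall, such that $\bJ\times\bB=\grad P$ for $\bJ=\curl\bB$. Small displacements $\xi$, also tangent to the wall, evolve by $\partial_t^2\xi+K\xi=0$, where
\[
\rho K\xi=-\grad(\gamma P\div\xi+\xi\cdot\grad P)-(\curl Q)\times\bB-\bJ\times Q,
\qquad Q=\curl(\xi\times\bB).
\]
Here $\gamma>0$ is the adiabatic index and the permeability equals $1$. The equilibrium is linearly stable when $K\ge0$ \cite{BFKK}. We denote by $n_-(K)$ the dimension of the spectral subspace of $K$ for $(-\infty,0)$, and call it the number of unstable modes.

In the plane slab and the cylindrical pinch, $K$ splits into ordinary differential operators. Boulton and Strauss \cite{BS} obtained certified enclosures for their eigenvalues, and noted that unstable eigenvalues are accessible to the Rayleigh--Ritz method. That method can exhibit an instability, but it cannot exclude one. Two-sided enclosures for the bottom of $\Spec(K)$ do not exclude it either, because $0$ belongs to the essential spectrum. For the pinch the question is settled by Newcomb's theorem \cite{Newcomb}, which combines Suydam's local criterion with a Sturm oscillation test.

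In a torus the accepted procedure has two parts. A Galerkin calculation deals with finitely many modes; see \cite{AGNI} for a recent implementation. All the remaining modes are declared stable if a family of ordinary differential equations along the field lines is stable. This is the ballooning criterion. It was derived by formal asymptotic expansion, by Connor, Hastie and Taylor \cite{CHT} under axial symmetry and by Dewar and Glasser \cite{DG} in general. It contains the earlier criterion of Mercier \cite{Mercier,GJ}.

The necessity of the criterion is shown by test functions, and Hameiri \cite{Hameiri} placed ballooning modes in the essential spectrum. The procedure above relies on its sufficiency, of which we know no proof, even for tokamaks. The formal expansion is not uniform where the shear is small \cite{HT}, and modes of intermediate wavelength can be unstable although the criterion holds \cite{MPT}. Descriptions of the essential spectrum, such as that in \cite{FMM} for a two-dimensional model, do not address the issue. They leave open whether infinitely many negative eigenvalues accumulate at $0$.

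In the present paper we prove sufficiency. The ballooning equations define a number $\beta$, which is positive when the criterion holds strictly. We show that the quadratic form $\delta W$ of $K$ satisfies
\[
\delta W[\xi]\ge(\beta-\eps)N[\xi]-C_\eps\|a\|^2\qquad\text{for every }\eps>0 .
\]
The form $N$ controls $Q$ and the displacement across the flux surfaces, and $a$ is a vector potential of $-Q$. The last term is compact relative to $N$, so $\beta>0$ implies $n_-(K)<\infty$. The inequality allows resonant surfaces without shear and a resonant magnetic axis. The marginal case $\beta=0$ and free boundary problems are not decided here.

Section~\ref{s2} describes the equilibria and defines $\beta$. Section~\ref{s3} contains the central estimate, for a scalar form. The main results are in Section~\ref{s4}: Theorem~\ref{garding} is the inequality above, Theorem~\ref{finite} bounds $n_-(K)$, and Theorem~\ref{sharp} shows that $\beta$ is optimal. In Section~\ref{s5} we reduce stability to a finite matrix and enclose that matrix. Section~\ref{s6} treats axisymmetric configurations.

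\section{Toroidal MHD operators}\label{s2}

All equilibrium quantities are smooth up to the wall. We also allow $\Omega$ to be a periodic cylinder. Let $\T=\R/2\pi\mathbb Z$ and $\D=\{y\in\R^2:|y|<r_1\}$. Let $(r,\theta)$ be the polar coordinates of $y$, and $\psi=r^2/2$. A prime denotes $\ud/\ud\psi$.

We call the equilibrium \emph{nested} if $\overline\Omega$ has smooth, positively oriented coordinates $(y,\zeta)\in\overline\D\times\T$ in which
\begin{equation}\label{hamada}
\ud x=v\,\ud y\,\ud\zeta,\qquad \bB=v^{-1}X,\qquad X=\partial_\zeta+\iota\,\partial_\theta,\qquad \bJ=j\bB+P'\partial_\theta,
\end{equation}
where $v>0$, $\iota$, $j$ and $P$ are smooth functions of $\psi$. These are Hamada coordinates \cite{Hamada}, and $\iota$ is the rotational transform. They are the standard coordinates when the pressure surfaces surround a non-degenerate magnetic axis and the toroidal field does not reverse. Their smoothness at the axis is established in \cite{BDM}. Explicit non-symmetric equilibria with nested surfaces are given in \cite{Landreman}. We assume \eqref{hamada} from now on.

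Let $\cX$ be the space of smooth complex vector fields tangent to the wall. On $\cX$, the operator $K$ is symmetric and bounded below in $L^2(\Omega;\rho\,\ud x)$, and its form is \cite{BFKK}
\[
\delta W[\xi]=\int_\Omega\Big(|Q|^2+\gamma P|\div\xi|^2+\Re\big[\bJ\cdot(\bar\xi\times Q)+(\xi\cdot\grad P)\div\bar\xi\,\big]\Big)\ud x .
\]
We take its Friedrichs extension. Thus $n_-(K)$ is the supremum of the dimensions of the subspaces of $\cX$ on which $\delta W$ is negative definite.

For a tangent vector $\bq$ of Euclidean length $|\bq|$ and a scalar $f$, set
\begin{align*}
E(\bq,f)&=v^{-1}|\bq|^2-2vP'\Re\big(\bar f\,\ud\zeta(\bq)\big)+v'P'|f|^2,\\
E_0(\bq,f)&=v^{-1}|\bq|^2+|f|^2 .
\end{align*}

\begin{lemma}\label{energy}
Write $\xi=f\partial_\psi+h\partial_\theta+\ell X$. Then $vQ=Q_1\partial_\psi+Q_2\partial_\theta+Q_3X$, where
\begin{equation}\label{Q}
Q_1=Xf,\qquad Q_2=Xh-\iota'f,\qquad Q_3=-\partial_\psi f-\partial_\theta h .
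\end{equation}
Moreover $\div\xi=v'f/v-Q_3+X\ell$ and
\[
\delta W[\xi]=\int E(vQ,f)\,\ud y\,\ud\zeta+\Re\int j(\bB\times\bar\xi)\cdot Q\,\ud x+\int\gamma P|\div\xi|^2\ud x .
\]
\end{lemma}

\begin{proof}
Let $\vartheta=\ud\theta-\iota\,\ud\zeta$. The coframe $(\ud\psi,\vartheta,\ud\zeta)$ is dual to $(\partial_\psi,\partial_\theta,X)$. The one-form of $\bB\times\xi$ is $f\vartheta-h\,\ud\psi$. With the notation \eqref{Q}, its exterior derivative is
\begin{equation}\label{dA}
-Q_1\,\vartheta\wedge\ud\zeta-Q_2\,\ud\zeta\wedge\ud\psi-Q_3\,\ud\psi\wedge\vartheta .
\end{equation}
This gives the formula for $Q$, and that for $\div\xi$ follows from \eqref{hamada}. Finally,
\[
P'\partial_\theta\cdot(\bar\xi\times Q)\,\ud x=vP'(\bar\ell Q_1-\bar fQ_3)\,\ud y\,\ud\zeta
\qquad\text{and}\qquad \xi\cdot\grad P=P'f .
\]
The two terms containing $\ell$ add up to $vP'X(f\bar\ell)$, whose integral is zero.
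\end{proof}

Let $x(\eta)$, $\eta\in\R$, be an integral curve of $X$ with $0<r\le r_1$. A dot denotes $\ud/\ud\eta$. For $\sigma_0\in\R$ and $\varphi,q\in C_c^\infty(\R)$ put
\[
\sigma=\sigma_0-\iota'\eta,\qquad e=\partial_\psi-\sigma\partial_\theta,\qquad \bq=\dot\varphi\,e+qX .
\]
The \emph{ballooning margin} is
\begin{equation}\label{beta}
\beta=\inf\ \frac{\int E(\bq,\varphi)\,\ud\eta}{\int E_0(\bq,\varphi)\,\ud\eta},
\end{equation}
where the infimum is over all such curves, all $\sigma_0$ and all $(\varphi,q)\ne0$. It is finite, and $\beta\le1$.

To recognize the usual criterion, let $\boldsymbol\kappa$ be the curvature vector of the field line and $e_\perp$ the part of $e$ orthogonal to $\bB$. Force balance and $[X,e]=0$ give
\[
2\boldsymbol\kappa\cdot e=\frac{\ud}{\ud\eta}\Big(\frac{e\cdot X}{|X|^2}\Big)+\frac{P'}{|\bB|^2}-\frac{v'}{v} .
\]
Hence the minimum over $q$ of the numerator in \eqref{beta} is
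\begin{equation}\label{classical}
v\int\Big(|e_\perp|^2|\bB\cdot\grad\varphi|^2-2(\boldsymbol\kappa\cdot e)(e\cdot\grad P)|\varphi|^2\Big)\ud\eta .
\end{equation}
This is the ballooning energy of \cite{CHT,DG}. The classical criterion therefore reads $\beta\ge0$, and $\beta>0$ is its uniformly strict form.

\begin{example}
Consider a cylindrical pinch with radial variable $\varrho$ and $\iota\neq0$. The coefficients in \eqref{classical} depend on $\eta$ only through $\sigma^2$. By the sharp Hardy inequality $\int\sigma^2|\dot\varphi|^2\ge\frac14\iota'^2\int|\varphi|^2$, we have $\beta\ge0$ exactly when
\[
\frac{\varrho B_z^2}{8}\Big(\frac1\iota\frac{\ud\iota}{\ud\varrho}\Big)^2+\frac{\ud P}{\ud\varrho}\ge0
\]
for all $\varrho>0$. This is Suydam's criterion.
\end{example}

\begin{example}
If $v'P'>v^3P'^2|\grad\zeta|^2$ on $\overline\Omega$, then $E$ is positive definite and $\beta>0$. This crude condition holds at low pressure in a magnetic well. In cylindrical coordinates $(R,\phi,Z)$, take the Solov'ev equilibrium \cite{Solovev} with poloidal flux, pressure and toroidal field
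\[
\Psi=\tfrac12(2-R^2)Z^2+\tfrac18(1+c)(R^2-1)^2,\quad P=P_0-c\Psi,\quad RB_\phi=(I_0^2-4\Psi)^{1/2}.
\]
The surface average of $B_\phi/R$ is $1/v$. For $c=0$ it equals $I_0\big(1+2(1-I_0^{-2})\Psi\big)+\mathcal O(\Psi^2)$. So $\beta>0$ if $I_0>1$, the wall is a flux surface close to the axis, and $c>0$ is small.
\end{example}

\section{Lower bounds for a scalar form}\label{s3}

\subsection{Basic notation}
In this section $\nabla$ is the gradient in $y$, and $\|\cdot\|$ is the norm of $L^2(\ud y\,\ud\zeta)$. To a function $\chi$ we associate
\[
u=X\chi,\qquad F=\partial_\theta\chi,\qquad w=w(\chi)=(\nabla u,F).
\]
Let $\cA$ be a smooth real symmetric $3\times3$ matrix function on $\overline\D\times\T$, whose upper left $2\times2$ block is positive definite. Set
\[
\fe[\chi]=\int\langle\cA w,w\rangle\,\ud y\,\ud\zeta .
\]
We extend $\cA$ and $\iota$ smoothly to $y\in\R^2$, so that both are constant for large $r$ and $\iota$ is radial. We write $m$ and $n$ for the Fourier indices in $\theta$ and $\zeta$.

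Throughout the section we assume the following. For every integral curve $x(\eta)$ of $X$ with $0<r\le r_1$, all $k_0,m\in\R$ and all $\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{B}
\int\big\langle\cA(x(\eta))(\dot\varphi k,m\varphi),(\dot\varphi k,m\varphi)\big\rangle\ud\eta\ge0,
\qquad k=(k_0-m\iota'\eta)\ud\psi+m\,\ud\theta .
\end{equation}
Constants denoted by $C$ depend on $\cA$, $\iota$ and $r_1$, and on any parameters shown as subscripts.

\subsection{High poloidal harmonics}
We localize by quadratic partitions of unity, as in the IMS formula for Schr\"odinger operators. The first lemma cuts the torus into thin flux tubes of length $T$.

\begin{lemma}\label{tubes}
Let $0<\delta<1$ and $T\ge1$. Let $\chi$ be smooth, rapidly decreasing in $y$, and of mean zero in $\theta$. Then
\[
\fe[\chi]\ge-C\delta\|w\|^2-C\|w\|^2_{L^2(r>r_1+\delta/T)}-C_\delta\,\cE,
\]
where $\cE=T^{-2}\|\nabla\chi\|^2+\|(T+r^{-1})u\|^2+\|\chi\|^2$.
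\end{lemma}

\begin{proof}
Lift $\zeta\in\T$ to $\eta\in\R$. For $\eta_0\in[0,2\pi)$, the functions
\[
\alpha=\theta-\iota\,(\eta-\eta_0),\qquad t=\log r+Tr
\]
are annihilated by $X$. If $|\eta-\eta_0|\le T$, then $|\nabla\alpha|+|\nabla t|\le C(T+r^{-1})$. Choose real functions $\kappa_\nu(t,\alpha)$ with $\sum\kappa_\nu^2=1$, supported in squares of side $\delta$ with bounded overlap, and with gradients $\mathcal O(\delta^{-1})$. Choose a real $\kappa\in C_c^\infty(-1,1)$ with $\int\kappa^2=1$. Set
\[
\chi_{\nu,\eta_0}=\Theta\chi,\qquad \Theta=T^{-1/2}\kappa\big((\eta-\eta_0)/T\big)\kappa_\nu .
\]
For a periodic function $g$, summing $\int\Theta^2g$ over $\nu$ and integrating over $\eta_0$ gives the integral of $g$ over one period. The difference $w(\Theta\chi)-\Theta w(\chi)$ is supported in the support of $\Theta$, where it is bounded by
\[
C_\delta T^{-1/2}\big((T+r^{-1})|u|+T^{-1}|\nabla\chi|+T^{-1}r^{-1}|\chi|+|\chi|\big).
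\]
Also $\|\chi/r\|\le\|\nabla\chi\|$, because $\chi$ has mean zero in $\theta$. Therefore
\begin{equation}\label{ims}
\begin{aligned}
\sum_\nu\int\fe[\chi_{\nu,\eta_0}]\,\ud\eta_0&\le\fe[\chi]+\delta\|w\|^2+C_\delta\cE,\\
\sum_\nu\int\|w(\chi_{\nu,\eta_0})\|^2\ud\eta_0&\le2\|w\|^2+C_\delta\cE .
\end{aligned}
\end{equation}
For the pieces supported in $r>r_1+\delta/T$ we use only that $\cA$ is bounded. They produce the second term in the statement, and a further multiple of $\cE$.

Let $\tilde\chi$ be any other piece and $\tilde u=X\tilde\chi$. There are $r_*\in(0,r_1]$ and $\alpha_*$ such that
\[
T|r-r_*|+|\log(r/r_*)|+|\alpha-\alpha_*|\le C\delta
\]
on its support. In the coordinates $(r,\alpha,\eta)$ we have $\tilde u=\partial_\eta\tilde\chi$. In the orthonormal polar frame,
\[
w(\tilde\chi)=\Big(\partial_r\tilde u-(\eta-\eta_0)\frac{\ud\iota}{\ud r}\partial_\alpha\tilde u,\ \ r^{-1}\partial_\alpha\tilde u,\ \ \partial_\alpha\tilde\chi\Big).
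\]
Replace $(r,\alpha)$ by $(r_*,\alpha_*)$ in the coefficients of this expression, in the density $r$ of the measure, and in the matrix of $\cA$ in the polar frame. Since $|\eta-\eta_0|\le T$, this changes $\fe[\tilde\chi]$ by at most $C\delta\|w(\tilde\chi)\|^2$. The coefficients now depend only on $\eta$. After a Fourier transform in $(r,\alpha)\in\R^2$, the form becomes an integral of the forms \eqref{B}. Hence $\fe[\tilde\chi]\ge-C\delta\|w(\tilde\chi)\|^2$, and \eqref{ims} completes the proof.
\end{proof}

At transverse frequency $\lambda$ and harmonic $m$, the error $\cE$ is small if $\lambda/|m|\ll T\ll\lambda$. No single length works for all frequencies, so we separate them first.

\begin{lemma}\label{high}
For every $\eps>0$ there is $m_0$ with the following property. If $\chi\in C_c^\infty(\D\times\T)$ contains only harmonics $|m|\ge m_0$, then $\fe[\chi]\ge-\eps\|w\|^2$.
\end{lemma}

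\begin{proof}
Take a real $\phi\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\phi(\cdot-l)^2=1$, and let $M\ge1$. For $l\ge0$ let $\lambda_l=e^{Ml}$, and let $s_l$ be the Fourier multiplier in $y$ with symbol $\phi(M^{-1}\log\langle k\rangle-l)$. Here $\langle k\rangle=(1+|k|^2)^{1/2}$. The symbol is supported where $e^{-M}\lambda_l\le\langle k\rangle\le e^M\lambda_l$, and
\[
\Big(\sum_l|s_l(k)-s_l(k')|^2\Big)^{1/2}\le\frac CM\,\frac{\langle k-k'\rangle^2}{\max\{\langle k\rangle,\langle k'\rangle\}} .
\]
If $g$ is smooth and constant for large $r$, Young's inequality on the Fourier side gives
\begin{equation}\label{comm}
\sum_l\Big(\|[s_l,g]z\|^2_{H^1_y}+e^{-2M}\lambda_l^2\|[s_l,g]z\|^2\Big)\le C_gM^{-2}\|z\|^2 .
\end{equation}
Let $\chi_l=s_l\chi$ and $u_l=X\chi_l$. Since $s_l$ commutes with $\partial_\theta$, these functions contain only harmonics $|m|\ge m_0$, and $u_l=s_lu+[\iota,s_l]F$. By \eqref{comm},
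\begin{equation}\label{LP}
\sum_l\|w(\chi_l)-s_lw\|^2\le\frac{C}{M^2}\|w\|^2,\qquad
\sum_l\fe[\chi_l]\le\fe[\chi]+\frac CM\|w\|^2 .
\end{equation}

We have $\|\chi\|\le\|F\|/m_0$ and $\|u\|\le r_1\|\nabla u\|/m_0$. As $F$ is the divergence of $\chi\,\partial_\theta$, it follows that $\|w\|_{H^{-1}_y}\le C\|w\|/m_0$. The indices with $\lambda_l<\sqrt{m_0}$ therefore contribute at least $-(CM^{-2}+C_Mm_0^{-1})\|w\|^2$ to $\sum\fe[\chi_l]$.

For the other indices apply Lemma~\ref{tubes} to $\chi_l$, with $T_l=\lambda_l/\sqrt{m_0}$. The corresponding errors $\cE_l$ have sum at most $C_Mm_0^{-1}\|w\|^2$. Indeed,
\begin{gather*}
\sum T_l^{-2}\|\nabla\chi_l\|^2\le e^{2M}m_0\|\chi\|^2,\qquad
\sum T_l^2\|u_l\|^2\le C_Mm_0^{-1}\|w\|^2,\\
\sum\big(\|u_l/r\|^2+\|\chi_l\|^2\big)\le Cm_0^{-2}\|w\|^2,
\end{gather*}
where the second bound uses \eqref{comm}.

It remains to bound the part of $s_lw$ beyond the wall. The kernel of $s_l$ satisfies $|K_l(y)|\le C_M\lambda_l^2(1+\lambda_l|y|)^{-4}$. For $y'\in\D$ let $d=r_1-|y'|$ and $p_l(y')=\min\{1,(\lambda_ld)^{1/2}\}$. Then $\int_\D|K_l(y-y')|\,p_l(y')^{-1}\ud y'\le C_M$. If $|y|>r_1+\delta/T_l$, we have $\lambda_l|y-y'|\ge\delta\sqrt{m_0}+\lambda_ld$. The Cauchy--Schwarz inequality now gives
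\[
\sum_l\|s_lw\|^2_{L^2(r>r_1+\delta/T_l)}
\le\frac{C_M}{\delta\sqrt{m_0}}\int\sum_l\frac{p_l}{1+\lambda_ld}\,|w|^2
\le\frac{C_M}{\delta\sqrt{m_0}}\|w\|^2 .
\]
Together with \eqref{LP}, these bounds show that
\[
\fe[\chi]\ge-\big(C\delta+CM^{-1}+C_{\delta,M}\,m_0^{-1/2}\big)\|w\|^2 .
\]
Choose $\delta$ and $M$, and then $m_0$.
\end{proof}

\subsection{Low poloidal harmonics}
Bounded harmonics can still concentrate on a rational surface, or on the axis. They are controlled by a Mercier condition on each closed field line.

Let $r_*\in[0,r_1]$ be such that $\iota_*=\iota|_{r=r_*}$ is rational. The flow of $X_*=\partial_\zeta+\iota_*\partial_\theta$ on $\T^2$ is periodic. Denote the average along its orbits by $\langle\cdot\rangle_*$. For $(\theta,\zeta)\in\T^2$ define a point $x$, a covector $\hat k$ and a number $s$ by
\[
\begin{array}{llll}
x=(r_*,\theta,\zeta),&\hat k=\ud\psi,&s=\iota'|_{r=r_*}&\text{if }r_*>0,\\
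x=(0,\zeta),&\hat k=(\cos\theta,\sin\theta),&s=0&\text{if }r_*=0 .
\end{array}
\]
Define smooth real functions $A>0$, $b$ and $d$ on $\T^2$ by
\[
\langle\cA(x)(U\hat k,F),(U\hat k,F)\rangle=A|U|^2+2b\Re(U\bar F)+d|F|^2 ,
\]
and put
\[
\omega=\frac{s/2+\langle b/A\rangle_*}{\langle1/A\rangle_*},\qquad V=d+s\omega-\frac{(b-\omega)^2}{A}.
\]
Then $X_*\omega=0$, and completing the square gives
\begin{multline}\label{square}
A|U|^2+2b\Re(U\bar F)+d|F|^2\\
=A\Big|U+\frac{b-\omega}{A}F\Big|^2+V|F|^2+\omega\big(2\Re(U\bar F)-s|F|^2\big).
\end{multline}

\begin{lemma}\label{mercier}
We have $\langle V\rangle_*\ge0$ on every orbit.
\end{lemma}

\begin{proof}
Fix an orbit, parametrized by $\eta$, and let $S$ be large. Let $\sigma=\pm S-s\eta$, with the sign chosen so that $|\sigma|=S+|s|\eta$ for $\eta\ge0$. Take the plus sign if $s=0$. Let $\varphi_0$ solve
\[
\sigma\dot\varphi_0=-\frac{b-\omega}{A}\varphi_0,\qquad\varphi_0(0)=1 .
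\]
Since $\langle(b-\omega)/A\rangle_*=-s/2$, an integration by parts gives $\varphi_0^2=(1+o(1))S/|\sigma|$ as $S\to\infty$, uniformly for $\eta/S$ bounded.

Fix $M\geq1$ and a real non-zero $\kappa\in C_c^\infty(0,1)$. Put $\tau=\int_0^\eta|\sigma|^{-1}\ud\eta$ and $\varphi=\kappa(\tau/M)\varphi_0$. Then $\varphi$ is supported in $0\le\eta\le C_MS$, and $\int(\sigma^2\dot\varphi^2+\varphi^2)\,\ud\eta\le C_MS$. Apply \eqref{square} with $U=\sigma\dot\varphi$ and $F=\varphi$. Its last term is the derivative of $\omega\sigma\varphi^2$. Averaging the periodic coefficients, we obtain
\begin{multline}\label{limit}
\lim_{S\to\infty}\frac1S\int\big(A\sigma^2\dot\varphi^2+2b\sigma\dot\varphi\varphi+d\varphi^2\big)\ud\eta\\
=\frac{\langle A\rangle_*}{M}\Big\|\frac{\ud\kappa}{\ud\tau}\Big\|_{L^2(0,1)}^2+M\langle V\rangle_*\|\kappa\|_{L^2(0,1)}^2 .
\end{multline}

We compare this integral with \eqref{B} for $m=1$. If $r_*>0$, use the orbit itself and $k=\sigma\,\ud\psi+\ud\theta$. Then $k=\sigma(\hat k+\mathcal O(S^{-1}))$. If $r_*=0$, use a field line at radius $1/S$ and $k_0=0$. Choose its initial angle so that $\ud\theta=S\hat k$ at $\eta=0$. Since $\iota-\iota_*=\mathcal O(S^{-2})$ on this line, we again have $k=\sigma(\hat k+\mathcal O_M(S^{-1}))$ on the support of $\varphi$. The line also stays within $1/S$ of the axis.

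In both cases the two integrals differ by $\mathcal O_M(1)$. So \eqref{limit} is non-negative. Divide by $M$ and let $M\to\infty$.
\end{proof}

\begin{lemma}\label{low}
Let $\eps>0$ and $m_1\ge1$. If $\chi\in C_c^\infty(\D\times\T)$ contains only harmonics $|m|\le m_1$, then
$\fe[\chi]\ge-\eps\|w\|^2-C_{\eps,m_1}\|u\|^2$.
\end{lemma}

\begin{proof}
For a smooth radial cutoff $\kappa$ we have $w(\kappa\chi)=\kappa w+(u\nabla\kappa,0)$. By compactness and a quadratic partition of unity, it suffices to fix $r_*\in[0,r_1]$ and prove the inequality for $\chi$ supported in $|r-r_*|<\delta$. Here $\delta$ may depend on $r_*$, $\eps$ and $m_1$.

Write $\chi=\chi^0+\chi^1$, where $\chi^0$ consists of the Fourier modes with $n+\iota_*m=0$. Split $u$ and $F$ in the same way. For small $\delta$, the numbers $|n+\iota m|$ of the other modes are bounded below on the support. Hence
\[
\|F^1\|\le C_{r_*,m_1}\|u\|,\qquad u^0=(\iota-\iota_*)F^0 .
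\]
If $\iota_*$ is irrational, then $F^0=0$ and the claim follows from the positivity of the leading block of $\cA$. Let $\iota_*$ be rational. Replacing $F$ by $F^0$ and freezing $\cA$ at $r=r_*$ causes errors of the permitted size if $\delta$ is small.

Suppose that $r_*>0$. As $\|\partial_\theta u\|\le m_1\|u\|$, we may also replace $\nabla u$ by $U\ud\psi$, where $U=\partial_\psi u$. Integrate \eqref{square} with respect to $\ud y\,\ud\zeta=\ud\psi\,\ud\theta\,\ud\zeta$. Since $F^0$ is constant along $X_*$, Lemma~\ref{mercier} gives
\[
\int V|F^0|^2=\int\langle V\rangle_*|F^0|^2\ge0 .
\]
Since $\omega F^0$ is also constant along $X_*$, only $\partial_\psi u^0$ contributes to the last term of \eqref{square}. An integration by parts in $\psi$ shows that this term equals
\[
\int\omega\Big(2\Re\big[\partial_\psi\big((\iota-\iota_*)F^0\big)\overline{F^0}\big]-s|F^0|^2\Big)
=\int\omega(\iota'-s)|F^0|^2=\mathcal O(\delta)\|F\|^2 .
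\]

Suppose that $r_*=0$. Take the Fourier transform in $y$, which commutes with rotations, and let $\theta$ now be the polar angle of $k$. Apply \eqref{square} to $U=i|k|\hat u$ and $\widehat{F^0}$. The term containing $V$ is non-negative as before. Let $\Lambda$ be the self-adjoint multiplier with symbol $\omega|k|$, for each fixed $\zeta$. The last term of \eqref{square} contributes
\[
2\Re\big\langle i\Lambda(\iota-\iota_*)F^0,F^0\big\rangle=\big\langle i[\Lambda,g]F^0,F^0\big\rangle ,
\]
where $g$ is any real function which agrees with $\iota-\iota_*$ for $r\le\delta$. We can take $\|\nabla g\|_\infty\le C\delta$. Calder\'on's theorem \cite{Calderon} states that $\|[\Lambda,g]\|_{L^2\to L^2}\le C\|\nabla g\|_\infty$ for a multiplier which is homogeneous of degree one and smooth on the unit circle. This contribution is thus $\mathcal O(\delta)\|F\|^2$ as well. The lemma follows by taking $\delta$ small.
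\end{proof}

\begin{theorem}\label{scalar}
Assume \eqref{B}. For every $\eps>0$ there is $C_\eps$ such that
\[
\fe[\chi]\ge-\eps\|w\|^2-C_\eps\|u\|^2
\]
for all $\chi\in C^\infty(\overline\D\times\T)$ which vanish at $r=r_1$.
\end{theorem}

\begin{proof}
Since $u$ also vanishes at $r=r_1$, a radial cutoff reduces the claim to $\chi\in C_c^\infty(\D\times\T)$. Choose smooth real functions with $\tau_1^2+\tau_2^2=1$, where $\tau_1=1$ on $[-1,1]$ and $\tau_1=0$ outside $[-2,2]$. Let $\chi_i$ be obtained from $\chi$ by multiplying the harmonic $m$ by $\tau_i(m/m_0)$. In the polar frame these multipliers commute with $\chi\mapsto w(\chi)$, and their commutators with $\cA$ have norm $\mathcal O(1/m_0)$. Hence
\[
\fe[\chi]\ge\fe[\chi_1]+\fe[\chi_2]-Cm_0^{-1}\|w\|^2,\qquad \|w(\chi_1)\|^2+\|w(\chi_2)\|^2=\|w\|^2 .
\]
Take $m_0$ large. Apply Lemma~\ref{high} to $\chi_2$, and Lemma~\ref{low} to $\chi_1$ with $m_1=2m_0$.
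\end{proof}

\section{The energy functional and the number of unstable modes}\label{s4}

\subsection{Basic notation}
For $\xi\in\cX$ let
\[
N[\xi]=\int E_0(vQ,f)\,\ud y\,\ud\zeta=\int|Q|^2\ud x+\int|f|^2\ud y\,\ud\zeta .
\]
Let $\langle\cdot\rangle$ denote the average in $(\theta,\zeta)$, and define the reduced energy
\[
\fw[\xi]=\delta W[\xi]-\int\gamma P\,|\div\xi-\langle\div\xi\rangle|^2\,\ud x\ \le\ \delta W[\xi].
\]
It is given by the formula in Lemma~\ref{energy}, with $\langle\div\xi\rangle=\langle v'f/v-Q_3\rangle$ in place of $\div\xi$. In particular it does not depend on $\ell$.

The field $\bB\times\xi$ is normal to the wall. By solving a Dirichlet problem we write
\[
\bB\times\xi=a+\grad\chi,\qquad \div a=0,\qquad \chi|_{\partial\Omega}=0 .
\]
Then $a$ is normal to the wall and $\curl a=-Q$. Because the wall is connected, $\|a\|_{H^1}\le C\|Q\|$; see \cite{ABDG}. From here on $\|a\|$ and $\|Q\|$ are norms in $L^2(\Omega;\ud x)$. Regarding $a$ as a one-form, we have
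\begin{equation}\label{uF}
u=X\chi=-a(X),\qquad F=\partial_\theta\chi=f-a(\partial_\theta).
\end{equation}
Let $0<\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $\curl\curl$ on divergence-free fields normal to the wall, and let $a_1,a_2,\dots$ be orthonormal eigenfields. These are the Maxwell modes of the empty cavity $\Omega$.

\begin{lemma}\label{kink}
For $\xi\in\cX$,
\[
\Big|\int j(\bB\times\bar\xi)\cdot Q\,\ud x\Big|\le C\|a\|\,N[\xi]^{1/2}.
\]
\end{lemma}

\begin{proof}
The contribution of $a$ is at most $C\|a\|\|Q\|$. Since $\div Q=0$ and $Q_1=Xf$,
\[
\int j\grad\bar\chi\cdot Q\,\ud x=-\int j'\bar\chi\,Xf\,\ud y\,\ud\zeta=\int j'\bar uf\,\ud y\,\ud\zeta .
\]
Now use \eqref{uF}.
\end{proof}

Let $\cH$ be the completion of $\cX/\{N=0\}$ in the norm $N^{1/2}$. By Lemmas~\ref{energy} and~\ref{kink}, $\fw$ is the form of a bounded self-adjoint operator $W$ on $\cH$. The map $\xi\mapsto a$ is compact from $\cH$ to $L^2$.

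\subsection{Lower bounds via the ballooning equations}

\begin{theorem}\label{garding}
For every nested equilibrium and every $\eps>0$ there is $C_\eps>0$ such that
\begin{equation}\label{main}
\delta W[\xi]\ge\fw[\xi]\ge(\beta-\eps)N[\xi]-C_\eps\|a\|^2\qquad\text{for all }\xi\in\cX .
\end{equation}
\end{theorem}

\begin{proof}
Let $\beta_1=\beta-\eps/2<1$. Let $G=Q_1\ud\theta-Q_2\ud\psi$, a one-form on the discs $\zeta=\text{const}$. In the Cartesian coordinates $y$, it is the vector $Q_1\partial_\psi+Q_2\partial_\theta$ rotated by a right angle. Thus
\[
\langle\cA(G,f),(G,f)\rangle=\min_{Q_3\in\mathbb C}\,(E-\beta_1E_0)\big(Q_1\partial_\psi+Q_2\partial_\theta+Q_3X,\,f\big)
\]
defines a smooth matrix $\cA$ with positive definite leading block. It satisfies \eqref{B}. For $m=0$ this is clear, and for $m\ne0$ it follows from \eqref{beta} with $\sigma_0=k_0/m$. By Lemmas~\ref{energy} and~\ref{kink},
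\begin{equation}\label{step1}
\fw[\xi]\ge\beta_1N[\xi]+\int\langle\cA(G,f),(G,f)\rangle\,\ud y\,\ud\zeta-C\|a\|N[\xi]^{1/2}.
\end{equation}

By \eqref{dA}, $G$ is the restriction to the discs of the contraction of $\ud a$ with $X$. Cartan's formula and \eqref{uF} give
\[
G=\nabla u+(L_Xa)|_{\zeta=\mathrm{const}},
\]
where $L_X$ is the Lie derivative. We remove the last term by averaging along short pieces of field line.

Let $\Phi_t$ be the flow of $X$. It preserves the wall, the family of discs and the measure $\ud y\,\ud\zeta$, and it commutes with $\partial_\theta$. Fix $p\in C_c^\infty(0,1)$ with $p\ge0$ and $\int p=1$. For $0<\tau<1$ set
\[
S_\tau=\int p(t)\,\Phi_{\tau t}^*\,\ud t,\qquad\chi_\tau=S_\tau\chi .
\]
Integration by parts in $t$ gives $\|S_\tau L_Xa\|\le C\tau^{-1}\|a\|$. Hence
\[
\|w(\chi_\tau)-(S_\tau G,S_\tau f)\|\le C\tau^{-1}\|a\| .
\]
Let $\cA_0$ be the leading block of $\cA$. By convexity and a change of variables,
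\[
\int\langle\cA_0S_\tau G,S_\tau G\rangle\le\int\langle\cA_0G,G\rangle+C\tau\|G\|^2 .
\]
Since $Xf=G(\partial_\theta)$, we have $\|f\circ\Phi_t-f\|\le C|t|\|G\|$. So replacing $(G,f)$ by $(S_\tau G,S_\tau f)$ changes the integrals of the other terms of $\cA$ by $\mathcal O(\tau)N[\xi]$. In the mixed terms this is seen by moving $\Phi_{\tau t}$ from $G$ to $f$. Altogether,
\begin{equation}\label{step2}
\fe[\chi_\tau]\le\int\langle\cA(G,f),(G,f)\rangle\,\ud y\,\ud\zeta+C\tau N[\xi]+C_\tau\|a\|^2 .
\end{equation}

By \eqref{uF} and $\|a\|_{H^1}\le C\|Q\|$, we have $\|w(\chi_\tau)\|^2\le CN[\xi]$ and $\|X\chi_\tau\|\le C\|a\|$, uniformly in $\tau$. Theorem~\ref{scalar} therefore gives
\[
\fe[\chi_\tau]\ge-\tau N[\xi]-C_\tau\|a\|^2 .
\]
Combine this with \eqref{step1} and \eqref{step2}, and take $\tau$ small.
\end{proof}

\begin{theorem}\label{finite}
Let $\beta>0$. Let $C_*$ be the constant in \eqref{main} for $\eps=\beta/4$, and let $k$ be such that $\nu_{k+1}\ge4C_*/\beta$. Then
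\begin{equation}\label{coercive}
\fw[\xi]+C_*\sum_{i=1}^k|\langle a,a_i\rangle|^2\ge\frac\beta2N[\xi]\qquad\text{for all }\xi\in\cX .
\end{equation}
In particular $n_-(K)\le k$. The negative spectrum of $K$ consists of finitely many eigenvalues of finite multiplicity.
\end{theorem}

\begin{proof}
The component of $a$ orthogonal to $a_1,\dots,a_k$ has squared norm at most $\|Q\|^2/\nu_{k+1}\le\beta N[\xi]/(4C_*)$. So \eqref{coercive} follows from \eqref{main}. Hence $\delta W\ge0$ on a subspace of $\cX$ of codimension at most $k$.
\end{proof}

\subsection{Upper bounds via wave packets}
We now show that $\beta$ cannot be improved. The test functions are the classical ones of \cite{CHT,DG,Hameiri}. We assume that
\begin{equation}\label{null}
\{\psi:\iota(\psi)\in\mathbb Q\}\ \text{has measure zero}.
\end{equation}
This holds, for instance, if $\iota'$ has finitely many zeros.

\begin{theorem}\label{sharp}
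Under \eqref{null},
\[
\min\Spec_\ess(W)=\beta\qquad\text{and}\qquad n_-(K)=n_-(W).
\]
Thus $n_-(K)$ is finite if $\beta>0$ and infinite if $\beta<0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{garding} and the compactness of $\xi\mapsto a$, the essential spectrum of $W$ lies in $[\beta,\infty)$.

Conversely, choose a field line, $\sigma_0$, $\varphi$ and $q$ for which the quotient in \eqref{beta} is less than $\beta+\eps$. By continuity we may assume that the line is interior and has irrational $\iota$. A thin flux tube around the compact part of it which carries $\varphi$ and $q$ is then embedded. On this tube use the coordinates $\psi$, $\alpha=\theta-\iota\eta$ and $\eta$. Let $g(\psi,\alpha)$ be a bump function concentrated at the line, and let $Y=\alpha+\sigma_0\psi$. For $\lambda\to\infty$ put
\[
f=\varphi g\,e^{i\lambda Y},\qquad h=\big(-\sigma\varphi g+\lambda^{-1}h_1\big)e^{i\lambda Y},\qquad\ell=0,
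\]
where
\[
h_1=i\big(qg+\varphi\,\partial_\psi g-\sigma\varphi\,\partial_\theta g\big).
\]
The derivatives are taken in the coordinates $(\psi,\theta,\eta)$, in which $\partial_\psi Y=\sigma$. By \eqref{Q},
\[
vQ=(\dot\varphi\,e+qX)\,g\,e^{i\lambda Y}+\mathcal O(\lambda^{-1}).
\]
These displacements tend weakly to $0$ in $\cH$, so $\|a\|\to0$. Also $\langle\div\xi\rangle\to0$. If the support of $g$ is small enough, $N[\xi]$ has a positive limit and $\fw[\xi]/N[\xi]$ has a limit below $\beta+\eps$. Hence $\min\Spec_\ess(W)\le\beta$.

Since $\fw\le\delta W$, we have $n_-(K)\le n_-(W)$. For the converse, let $\fw$ be negative definite on the span of $\xi_1,\dots,\xi_p\in\cX$. By \eqref{null} and Fourier expansion, an $L^2$ function orthogonal to $X\ell$ for all smooth $\ell$ depends only on $\psi$. We can therefore choose smooth $\ell_i$ so that
\[
\div(\xi_i+\ell_iX)-\langle\div\xi_i\rangle=\div\xi_i-\langle\div\xi_i\rangle+X\ell_i
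\]
is arbitrarily small in $L^2$. Adding $\ell_iX$ does not change $\fw$. So $\delta W$ is negative definite on a $p$-dimensional space.
\end{proof}

\section{Enclosures for the number of unstable modes}\label{s5}

Assume \eqref{null} and $\beta>0$. By Theorem~\ref{sharp}, the threshold $0$ now lies strictly below the essential spectrum of $W$. This makes it possible to certify stability, which enclosures for $K$ cannot do. We use the classical method of intermediate problems \cite{WS}, with \eqref{coercive} as the \emph{a priori} information.

Let $g_1,\dots,g_k\in\cH$ be defined by $\langle\xi,g_i\rangle_\cH=C_*^{1/2}\langle a,a_i\rangle$. By \eqref{coercive},
\[
S=W+\sum_{i=1}^k\langle\cdot,g_i\rangle_\cH\,g_i\ge\frac\beta2 .
\]
Let $\Gamma$ be the $k\times k$ matrix with entries $\Gamma_{il}=\langle S^{-1}g_l,g_i\rangle_\cH$. For a finite-dimensional space $\cL\subset\cH$, let $x_l\in\cL$ be the Galerkin solution of $Sx=g_l$, and let $z_l=g_l-Sx_l$ be its residual. Define
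\[
\Gamma^-_{il}=\langle x_l,g_i\rangle_\cH,\qquad \Gamma^+_{il}=\Gamma^-_{il}+\frac2\beta\langle z_l,z_i\rangle_\cH .
\]

\begin{theorem}\label{enclose}
The number $n_-(K)$ equals the number of eigenvalues of $\Gamma$ which exceed $1$. For every $\cL$,
\[
\Gamma^-\le\Gamma\le\Gamma^+\qquad\text{and}\qquad\|\Gamma^+-\Gamma^-\|\le C\max_l\dist_\cH(S^{-1}g_l,\cL)^2 .
\]
In particular $\Gamma^+\le I$ implies $K\ge0$. Suppose that $\ker W=\{0\}$ and that $\dist_\cH(\xi,\cL_n)\to0$ for all $\xi\in\cH$. Then, for $\cL=\cL_n$ and all large $n$, both $\Gamma^-$ and $\Gamma^+$ have exactly $n_-(K)$ eigenvalues above $1$.
\end{theorem}

\begin{proof}
We have
\[
S^{-1/2}WS^{-1/2}=I-\sum_{i=1}^k\langle\cdot,S^{-1/2}g_i\rangle_\cH\,S^{-1/2}g_i .
\]
The non-zero eigenvalues of the sum are those of its Gram matrix $\Gamma$. With Theorem~\ref{sharp} this proves the first claim. It also shows that $1\in\Spec(\Gamma)$ exactly when $\ker W\ne\{0\}$.

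Galerkin orthogonality gives $\Gamma_{il}-\Gamma^-_{il}=\langle S^{-1}z_l,z_i\rangle_\cH$, and $0\le S^{-1}\le2/\beta$. This is the enclosure. By C\'ea's lemma, $\|z_l\|_\cH\le C\dist_\cH(S^{-1}g_l,\cL)$. The remaining assertions follow.
\end{proof}

Applying this certificate to a given device requires a lower bound for $\beta$ and a value of $C_*$. We have not attempted to evaluate the latter.

\section{Axisymmetric configurations}\label{s6}

Suppose that the equilibrium is invariant under rotations about an axis, with rotation angle $\phi$. Then $K$ is the orthogonal sum of operators $K_n$, acting on displacements whose cylindrical components are proportional to $e^{in\phi}$. The following is the statement obtained formally in \cite{CHT}, here without any restriction on the shear.

\begin{theorem}\label{tokamak}
For a nested axisymmetric equilibrium and every $\eps>0$ there is $C'_\eps$ such that
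\[
\delta W[\xi]\ge\Big(\beta-\eps-\frac{C'_\eps}{n^2}\Big)N[\xi]
\]
for all $\xi\in\cX$ with toroidal mode number $n\ne0$. If $\beta>0$, then $K_n\ge0$ for all sufficiently large $|n|$, and each of the remaining $K_n$ has finitely many negative eigenvalues.
\end{theorem}

\begin{proof}
The map $\xi\mapsto a$ commutes with rotations, so $a$ also has mode number $n$. Hence
\[
|n|\,\|a\|=\|L_{\partial_\phi}a\|\le C\|a\|_{H^1}\le C\|Q\| .
\]
Insert this into \eqref{main}. The last assertion follows from Theorem~\ref{finite}.
\end{proof}

\end{document}
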